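\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\Av}{\mathsf A}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks[2]
\title{The Elephant's Last Goodbye:\\Sharp and Uniform Last-Visit Laws in the Superdiffusive Regime}
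\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider the elephant random walk on $\Z$ with memory parameter $p\in(3/4,1)$. Put $\delta=4p-3$, and let $T_F$ be the time of its last visit to a finite set $F$. Trinas showed that $\Pp(T_F\geq n)\sim Kn^{-\delta/2}$ for fixed $p$ and for targets within distance $o(\sqrt n)$ of the origin. We prove that, whenever $F\subseteq[-r,r]$ and $r\leq\sqrt n$,
\[
 \Pp(T_F\geq n)=K\arcsin(n^{-\delta/2})
 \left(1+O\left(\frac{\delta}{n^\delta-1}+\frac r{\sqrt n}\right)\right),
\]
together with the corresponding formula for $\Pp(T_F=n)$. The implied constant is absolute, so the estimate covers the whole superdiffusive range, and the first error term has the optimal order for every $p$. As $p\downarrow3/4$, the variable $T_{\{0\}}^{-\delta}$ converges to the arcsine law at the exact rate $\sqrt\delta$. For fixed $p$ and $F$ we expand the tail to every order; the second term changes its nature at $p=7/8$. Finally, we give an asymptotic formula valid uniformly over all finite targets, of any size and location, and over $p$ bounded away from $1$. It shows that the condition $r=o(\sqrt n)$ is necessary for the original asymptotic.
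\end{abstract}

\section{Introduction}
The elephant random walk (ERW) of \citet{ST} moves on $\Z$ by consulting its entire past. It starts at $S_0=0$, and its first step is $+1$ with probability $q\in[0,1]$ and $-1$ otherwise. Each later step copies a uniformly chosen earlier step with probability $p$, and is the opposite of that step with probability $1-p$. For $p>3/4$ the walk is superdiffusive \citep{BB,CGS,Bercu} and transient \citep{CP,Qin}. Its zeros in the recurrent cases $p<3/4$ and $p=3/4$ were studied by \citet{Bertoin} and \citet{Fang}, respectively.

We work in the transient regime and use the notation
\[
 a=2p-1\in(1/2,1),\qquad \delta=2a-1,\qquad \kappa_a=\sqrt{\frac8{\pi\delta}}.
\]
The almost-sure limit $\LL$ of $S_n/n^a$ has a smooth positive density $f_{q,a}$ \citep{GLR}. We write $f_a=f_{1,a}$ and $K_a=\kappa_af_a(0)$. For a nonempty finite set $F\subset\Z$, let
\[
 T_F=\sup\{m\geq0:S_m\in F\},\qquad b_-=\min F,\qquad b_+=\max F,\qquad r_F=\max_{b\in F}|b|,
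\]
with $\sup\varnothing=0$ and $T_0=T_{\{0\}}$. \citet[Theorem 1.1 and Corollary 8.2]{Trinas} proved that
\begin{equation}\label{eq:old}
 \Pp(T_F\geq n)\sim K_an^{-\delta/2}\qquad\text{for fixed $p$ and $r_F=o(\sqrt n)$}.
\end{equation}
Section 10 of that paper asks for error bounds, for the behavior as $a\downarrow1/2$ or $a\uparrow1$, and for targets on the scale $\sqrt n$. We answer these three questions.

Later work has not, as far as we know, refined \eqref{eq:old}. \citet{Mohamed} expresses $f_a(0)$ through a change of measure due to \citet{QinCover}, in a study of exit times from intervals. \citet{Pem} determines the sign of $f_a''(0)$. Local limit theorems are due to \citet{TV} for fixed $p>3/4$, and to \citet{MT}, with optimal rates, for fixed $p\leq3/4$.

The last visit occurs at time $n$ when the walk is in the target and then leaves for good. We will see that a site near the origin carries mass about $2f_a(0)/\sqrt{n^{2a}-n}$, and that the walk escapes from it in a prescribed direction with probability about $\sqrt{\delta/(2\pi n)}$. The product of these quantities is the derivative of an arcsine. The accuracy of the approximation is measured by
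\[
 \eps_n=\frac{\delta}{n^\delta-1},\qquad\text{which satisfies}\qquad \frac1n\leq\eps_n\leq\frac1{\log n}\quad(n\geq2).
\]

\begin{theorem}\label{thm:main}
For all $p\in(3/4,1)$, $q\in[0,1]$, $n\geq2$ and all nonempty $F$ with $r_F\leq\sqrt n$,
\begin{align}
 \Pp(T_F\geq n)&=K_a\arcsin(n^{-\delta/2})\left(1+O\Bigl(\eps_n+\frac{r_F}{\sqrt n}\Bigr)\right),\label{eq:tail}\\
 \Pp(T_F=n)&=\nu_n(F)\,\frac{K_a\,\delta}{2n\sqrt{n^\delta-1}}\left(1+O\Bigl(\eps_n+\frac{r_F}{\sqrt n}\Bigr)\right),\label{eq:local}
\end{align}
where $\nu_n(F)=\ind_{\{n-b_-\text{ even}\}}+\ind_{\{n-b_+\text{ even}\}}$ and the implied constants are absolute. There is an absolute constant $c>0$ such that, for every $p\in(3/4,1)$,
\begin{equation}\label{eq:sharp}
 \lim_{n\to\infty}\frac1{\eps_n}\left(1-\frac{\Pp(T_0\geq n)}{K_a\arcsin(n^{-\delta/2})}\right)\geq c.
\end{equation}
\end{theorem}

Thus for $F=\{0\}$, or more generally $r_F=o(\sqrt n)$, the ratio of $\Pp(T_F\geq n)$ to $K_a\arcsin(n^{-\delta/2})$ tends to one however $p$ depends on $n$. By \eqref{eq:sharp}, the dependence of $\eps_n$ on both $n$ and $p$ is optimal. The constant satisfies $K_a\asymp1-a$ and $K_a=2/\pi+O(\delta)$, and \eqref{eq:f0} gives it as a single integral. Near the critical point the theorem determines the whole limit law of $T_0$.

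\begin{corollary}\label{cor:arcsine}
With $0^{-\delta}=\infty$, and with absolute constants,
\[
 \sup_{0<x\leq1}\left|\Pp(T_0^{-\delta}\leq x)-\frac2\pi\arcsin\sqrt x\right|\asymp\sqrt\delta .
\]
\end{corollary}

Arcsine laws have been found for two other functionals of the ERW: the last zero before a finite horizon at $p=3/4$ \citep[Proposition 3.1(ii)]{Fang}, and the ratio of the last return to a late return \citep[Theorem 1.2]{Trinas}. Corollary~\ref{cor:arcsine} concerns the unconditioned last zero of the whole trajectory.

Our second result goes to every order when the parameters are fixed. Put
\[
 \gamma_a=\frac{\Gamma(1+\frac1{2\delta})}{\sqrt\pi\,\Gamma(\frac32+\frac1{2\delta})}.
\]

\begin{theorem}\label{thm:expansion}
Fix $p$, $q$ and $F$. Along the even integers, and along the odd integers, $\Pp(T_F\geq n)$ has an asymptotic expansion to every order in the powers $n^{-(j\delta+k)/2}$, $j\geq1$, $k\geq0$. In both cases it begins with
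\begin{equation}\label{eq:expansion}
\begin{split}
 \Pp(T_F\geq n)={}&\kappa_a\sum_{0\leq j<a/\delta}
 \frac{(-1)^jf_a^{(2j)}(0)}{j!\,(2j+1)(2\delta)^j}\,n^{-(j+1/2)\delta}\\
 &+\gamma_af_a(0)\,(b_+-b_-)\,n^{-a}+O(n^{-a-\delta/2}).
\end{split}
\end{equation}
\end{theorem}

The target first appears at order $n^{-a}$, through its diameter. This term competes with the curvature term of order $n^{-3\delta/2}$, and dominates it when $p>7/8$ and $|F|\geq2$. In particular, the error $r_F/\sqrt n$ in \eqref{eq:tail} is also attained. By \citet[Theorem 1.2]{Pem}, $f_a''(0)$ vanishes at exactly one value of $a$. For every other value, the relative error in \eqref{eq:old} for $F=\{0\}$ has exact order $n^{-\delta}$.

The third result removes every restriction on the target. Let $B$ be a standard Brownian motion independent of $\LL$, and set
\[
 \Lambda_+=\max_{0\leq v\leq1}\Bigl\{b_+(1-v)^{a/\delta}+\sqrt{n/\delta}\,B_v\Bigr\},\qquad
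 \Lambda_-=\min_{0\leq v\leq1}\Bigl\{b_-(1-v)^{a/\delta}+\sqrt{n/\delta}\,B_v\Bigr\}.
\]

\begin{theorem}\label{thm:targets}
Let $a_0<1$. As $n\to\infty$,
\begin{equation}\label{eq:targets}
 \Pp(T_F\geq n)\sim\Pp\Bigl(\Lambda_-\leq\sqrt{n^{2a}-n}\;\LL\leq\Lambda_+\Bigr),
\end{equation}
uniformly over $a\in(1/2,a_0]$, $q\in[0,1]$ and all nonempty finite sets $F\subset\Z$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Fix $p$ and $q$. A sequence of nonempty finite sets $F_n$ satisfies $\Pp(T_{F_n}\geq n)\sim K_an^{-\delta/2}$ if and only if $r_{F_n}=o(\sqrt n)$.
\end{corollary}

The proof of \eqref{eq:old} averages a Brownian hitting probability over the position at time $n$. For the first two theorems we decompose according to the last visit instead. The escape factor is controlled by an exact formula for the probability of avoiding zero. The mass factor is controlled by the recurrences of \citet{TV} for discrete derivatives, which we estimate by Fourier analysis near $a=1/2$ and by a backward Markov chain near $a=1$. Theorem~\ref{thm:targets} follows the martingale method of \citet{Trinas}, with a time change that handles the infinite horizon and all boundaries at once.

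Section~\ref{sec:model} fixes notation and states the decomposition. Sections~\ref{sec:escape} and \ref{sec:mass} estimate its two factors, and Section~\ref{sec:tail} combines them. Section~\ref{sec:expansion} proves Theorem~\ref{thm:expansion} and \eqref{eq:sharp}, and Section~\ref{sec:targets} treats arbitrary targets. Two calculus lemmas are proved in Appendix~\ref{app}.

\section{The model and known limit results}\label{sec:model}
Unless another dependence is stated, the constants $c,C>0$ and those implied by $O(\cdot)$ and $\asymp$ are absolute. Congruences are modulo $2$.

With $X_{n+1}=S_{n+1}-S_n$, the definition of the walk gives
\begin{equation}\label{eq:transition}
 \Pp(X_{n+1}=\pm1\mid S_1,\ldots,S_n)=\frac12\Bigl(1\pm\frac{aS_n}n\Bigr),\qquad n\geq1.
\end{equation}
Following \citet{Trinas}, we call $(n,x)$ admissible if $n\geq1$, $|x|\leq n$ and $x\equiv n$, and we write $\Pp_{n,x}$ for the law of this Markov chain started from $x$ at time $n$.

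\begin{proposition}[{\citealp[Theorem 3.7]{Bercu}; \citealp[Theorem 1.3]{GLR}}]\label{prop:known}
The sequence $S_n/n^a$ converges almost surely to a random variable $\LL$, whose law has a positive, bounded and smooth density $f_{q,a}$.
\end{proposition}

By symmetry $f_{q,a}(y)=qf_a(y)+(1-q)f_a(-y)$, so derivatives of even order at zero do not depend on $q$. For $q=1/2$ every admissible state has positive probability. Hence $S_m/m^a$ has a nonzero limit under every $\Pp_{n,x}$.

We also use the martingale of \citet{CGS} and \citet{Bercu}. For $m\geq n$, let
\begin{equation}\label{eq:R}
 R_{n,m}=\prod_{j=n}^{m-1}\Bigl(1+\frac aj\Bigr)^{-1}=(n/m)^ae^{O(1/n)}.
\end{equation}
Then $(R_{n,m}S_m)_{m\geq n}$ is a martingale. Its increments $R_{n,m+1}(X_{m+1}-aS_m/m)$ are bounded by $2R_{n,m+1}$ and have conditional variance $R_{n,m+1}^2(1-a^2S_m^2/m^2)$. Put
\[
 Z_n=\frac{S_n}{n^a},\qquad V_n=\int_1^nt^{-2a}\dd t=\frac{1-n^{-\delta}}\delta,\qquad V_\infty=\frac1\delta.
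\]
For $n\geq2$ we have $1/2\leq V_n\leq\log n$, as well as
\begin{equation}\label{eq:Videntities}
 n^{2a}-n=\delta n^{2a}V_n,\qquad \eps_n=\frac1{V_n}-\frac1{V_\infty}.
\end{equation}
The inequality of \citet{Azuma} gives the first of the estimates
\begin{equation}\label{eq:moments}
 \Pp(|Z_n|>t)\leq Ce^{-ct^2/(1+V_n)},\qquad \E Z_n=O(1),\qquad \E Z_n^2=V_n+O(1).
\end{equation}
The second is the martingale property. The third follows by summing the relation $\E Z_{j+1}^2=(1+O(j^{-2}))\E Z_j^2+(j+1)^{-2a}$, which comes from $\E S_{j+1}^2=(1+2a/j)\E S_j^2+1$.

Define
\[
 u_n(x)=\Pp(S_n=x),\qquad e_n(b)=\Pp_{n,b}(S_m>b\text{ for all }m>n),
\]
with $e_n(b)=0$ if $(n,b)$ is not admissible.

\begin{lemma}\label{lem:decomposition}
For $n\geq1$,
\begin{equation}\label{eq:decomposition}
 \Pp(T_F=n)=u_n(b_+)e_n(b_+)+u_n(b_-)e_n(-b_-).
\end{equation}
\end{lemma}
\begin{proof}
Almost surely $S_m$ tends to $+\infty$ or to $-\infty$. The steps are $\pm1$, so in the first case $T_F=n$ means that $S_n=b_+$ and $S_m>b_+$ for all $m>n$. The second case is its mirror image. Apply the Markov property at time $n$.
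\end{proof}

For a function $g$ on $\Z$ we write
\[
 \Av g(x)=\tfrac12\{g(x+1)+g(x-1)\},\qquad \nabla g(x)=\tfrac12\{g(x+1)-g(x-1)\}.
\]
These operators commute, $\Av^2=1+\nabla^2$, and $\E_{n,x}[g(S_{n+1})]=\Av g(x)+(ax/n)\nabla g(x)$.

\section{Probability of escape}\label{sec:escape}
For $0\leq\theta\leq\pi/2$, define
\begin{equation}\label{eq:rho}
 \rho(\theta)=1-\sum_{k\geq1}\rho_k\sin^{2k}\theta,\qquad \rho_k=\binom{2k}k\frac{4^{-k}}{2ak-1}.
\end{equation}
Since $\sum_{k\geq0}\binom{2k}k4^{-k}\sin^{2k}\theta=1/\cos\theta$, termwise differentiation gives
\begin{equation}\label{eq:ode}
 a\rho'(\theta)\sin\theta=\rho(\theta)\cos\theta-1,\qquad 0<\theta<\pi/2.
\end{equation}
The coefficients $\rho_k$ sum to $1$ when $a=1$, and hence to more than $1$ when $a<1$. The decreasing function $\rho$ therefore has a unique zero $\theta_*\in(0,\pi/2)$, which is simple. Put
\[
 h_n(x)=\frac2\pi\int_0^{\theta_*}\rho(\theta)^{n-1}\frac{\sin(x\theta)}{\sin\theta}\dd\theta,
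 \qquad n\geq1,\ x\in\Z.
\]

The next formula is an exact version of the limiting kernel in \citet[Theorem 4.1]{Trinas}. For $p=1$, the problem is that of a tie in P\'olya's urn, solved by \citet{ABK} and \citet{Wallstrom}.

\begin{proposition}\label{prop:exact}
For admissible $(n,x)$ with $x\geq0$,
\[
 \Pp_{n,x}(S_m>0\text{ for all }m\geq n)=h_n(x).
\]
In particular, $\Pp(T_0=0)=2\theta_*/\pi$, and $\Pp(T_0=n)=u_n(0)\,\frac2\pi\int_0^{\theta_*}\rho(\theta)^n\dd\theta$ for $n\geq1$.
\end{proposition}
\begin{proof}
By \eqref{eq:ode}, for every $x\in\Z$,
\begin{equation}\label{eq:harmonic}
 \Av h_{n+1}(x)+\frac{ax}n\nabla h_{n+1}(x)-h_n(x)
 =\frac{2a}{\pi n}\int_0^{\theta_*}\bigl(\rho^n\sin(x\theta)\bigr)'\dd\theta=0.
\end{equation}
Thus $h_m(S_m)$ is a martingale, and it vanishes when $S_m=0$.

For $x\geq1$ and $0<t\leq\pi/2$, the Dirichlet integral $D_x(t)=\frac2\pi\int_0^t\frac{\sin(x\theta)}{\sin\theta}\dd\theta$ satisfies $|D_x(t)-1|\leq C\min\{1,1/(xt)\}$. For $m\geq2$, integration by parts shows that $h_m(x)$ is the mean of $D_x$ under the probability measure $-\mathrm d(\rho^{m-1})$ on $[0,\theta_*]$. The mean of $1/t$ under this measure is
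\[
 \frac1{\theta_*}+\int_0^{\theta_*}\frac{1-\rho(t)^{m-1}}{t^2}\dd t\leq C_a\sqrt m,
\]
because $1-\rho(t)^{m-1}\leq\min\{1,C_amt^2\}$. Hence
\begin{equation}\label{eq:hlimit}
 |h_m(x)-1|\leq C\min\{1,C_a\sqrt m/x\},\qquad x\geq1.
\end{equation}
If the walk stays positive, then $S_m/\sqrt m\to\infty$. The martingale stopped at the first zero is therefore bounded, and it converges to the indicator that no zero occurs. Taking expectations proves the formula. The last assertions follow from symmetry, \eqref{eq:decomposition} and $e_n(0)=h_{n+1}(1)/2$.
\end{proof}

The transition rule is not invariant under translation, so a barrier at $b\neq0$ creates an additional drift. We treat this drift as a perturbation.

\begin{proposition}\label{prop:escape}
For $m\geq2$, $b\equiv m$ and $|b|\leq\sqrt m$,
\[
 e_m(b)=\sqrt{\frac\delta{2\pi m}}\left(1+O\Bigl(\frac1m+\frac{|b|}{\sqrt m}\Bigr)\right).
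\]
Moreover, $\theta_*\asymp\sqrt\delta$.
\end{proposition}
\begin{proof}
We have $\rho_1=1/(2\delta)$ and $\sum_{k\geq2}\rho_k\leq C$, since $2ak-1\geq k-1$. With $\theta=\sqrt\delta\,s$, it follows that
\[
 \rho=1-s^2/2+O(s^4),\qquad \rho\leq1-s^2/5.
\]
These relations give $\theta_*\asymp\sqrt\delta$. They also give $|\rho^m-e^{-ms^2/2}|\leq Cms^4e^{-(m-1)s^2/5}$ on $[0,\theta_*]$. After integration,
\begin{equation}\label{eq:h1}
 h_{m+1}(1)=\sqrt{\frac{2\delta}{\pi m}}\,\bigl(1+O(1/m)\bigr).
\end{equation}

Now work under $\Pp_{m+1,b+1}$, and let $\tau$ be the hitting time of $b$. Then
\begin{equation}\label{eq:firststep}
 e_m(b)=\tfrac12(1+ab/m)\,\Pp_{m+1,b+1}(\tau=\infty).
\end{equation}
By \eqref{eq:harmonic}, the process $h_j(S_j-b)$ has one-step drift $(ab/j)\nabla h_{j+1}(S_j-b)$. Also
\[
 |\nabla h_{j+1}(y)|=\frac2\pi\left|\int_0^{\theta_*}\rho^j\cos(y\theta)\dd\theta\right|\leq h_{j+1}(1)\leq C\sqrt{\delta/j}.
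\]
Optional stopping and \eqref{eq:hlimit} yield
\begin{equation}\label{eq:perturb}
 |\Pp_{m+1,b+1}(\tau=\infty)-h_{m+1}(1)|
 \leq C|b|\sqrt\delta\sum_{i\geq1}\frac{\Pp_{m+1,b+1}(\tau>m+i)}{(m+i)^{3/2}}.
\end{equation}

We claim that $\Pp_{m+1,b+1}(\tau>m+i)\leq C(i^{-1/2}+m^{-1/2})$. Let $\ell=\lfloor\min\{\sqrt i,\sqrt m/8\}\rfloor$. The claim is trivial if $\ell<2$. Otherwise, let $\sigma$ be the number of steps that $S-b$ needs to leave $(0,\ell)$. Before it leaves, its drift is at most $2/\sqrt m\leq1/(4\ell)$ in absolute value. The process $(S-b)(\ell-S+b)$ therefore has drift at most $-3/4$, whence $\E\sigma\leq2\ell$. Optional stopping for $S-b$ then bounds the probability of leaving at $\ell$ by $(1+\E\sigma/(4\ell))/\ell\leq2/\ell$. Thus $\Pp_{m+1,b+1}(\tau>m+i)\leq2\ell/i+2/\ell$, which proves the claim.

The sum in \eqref{eq:perturb} is consequently $O(1/m)$. Combine this with \eqref{eq:h1} and \eqref{eq:firststep}.
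\end{proof}

\section{Mass near the origin}\label{sec:mass}
The aim of this section is the following estimate.

\begin{proposition}\label{prop:mass}
For $n\geq2$, $x\equiv n$ and $|x|\leq\sqrt n$,
\[
 u_n(x)=\frac{2f_a(0)}{\sqrt{n^{2a}-n}}\Bigl(1+O\bigl(\eps_n+|x|n^{-a}\bigr)\Bigr).
\]
Moreover, $K_a\asymp1-a$ and $K_a=2/\pi+O(\delta)$.
\end{proposition}

Let $u_n^{(k)}=\nabla^ku_n$, which is supported on the sites $x\equiv n+k$ with $|x|\leq n+k$. From \eqref{eq:transition}, and by induction using $\nabla(xg)=x\nabla g+\Av g$,
\begin{equation}\label{eq:recurrence}
 u_{n+1}^{(k)}(x)=\Bigl(1-\frac{(k+1)a}n\Bigr)\Av u_n^{(k)}(x)-\frac{ax}n\nabla u_n^{(k)}(x).
\end{equation}
Apply this twice at the origin and use $\Av(xg)(0)=\nabla g(0)$. With $s=(k+1)a$, the result is
\begin{equation}\label{eq:twostep}
 u_{n+2}^{(k)}(0)=\Bigl(1-\frac s{n+1}\Bigr)
 \left\{\Bigl(1-\frac sn\Bigr)u_n^{(k)}(0)+\Bigl(1-\frac{s+a}n\Bigr)u_n^{(k+2)}(0)\right\}.
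\end{equation}
Both identities appear in \citet[Section 4]{TV}.

Put $\chi_n(t)=\E e^{itZ_n}$ and $I_n=[-\pi n^a/2,\pi n^a/2]$, with $Z_\infty=\LL$ and $I_\infty=\R$. Fourier inversion gives, for $x\equiv n+k$,
\begin{equation}\label{eq:inversion}
 n^{(k+1)a}u_n^{(k)}(x)=\frac1\pi\int_{I_n}\bigl(-in^a\sin(t/n^a)\bigr)^k\chi_n(t)e^{-itx/n^a}\dd t.
\end{equation}

The next lemma extends the contraction argument of \citet[Section 2]{TV} to all orders; compare also \citet{Pem}.

\begin{lemma}\label{lem:decay}
Let $a\leq a_0<1$ and $k\geq0$. For $1\leq n\leq\infty$ and $t\in I_n$,
\[
 |\chi_n(t)|\leq C_{k,a_0}(1+|t|)^{-k}.
\]
For fixed $a$, we have $n^{(k+1)a}u_n^{(k)}(0)\to2f_{q,a}^{(k)}(0)$ along $n\equiv k$.
\end{lemma}
\begin{proof}
In \eqref{eq:recurrence}, the value $u_n^{(k)}(y)$ contributes to the sites $y\pm1$ with coefficients $(n-ka\pm ay)/(2n)$. Their sum is $1-ka/n$, and they are nonnegative on the support once $n(1-a_0)\geq2k$. Since $\sum_x|u_n^{(k)}(x)|\leq1$ at all times, we obtain $\sum_x|u_n^{(k)}(x)|\leq C_{k,a_0}n^{-ka}$. Taking Fourier transforms gives $|n^a\sin(t/n^a)|^k|\chi_n(t)|\leq C_{k,a_0}$. This proves the bound, which passes to $n=\infty$. The limit follows from \eqref{eq:inversion} by dominated convergence.
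\end{proof}

We need a lower bound on $f_a(0)$ that is uniform in $a$, and we obtain it from an integral formula. Formulas of this type belong to the analytic theory of large urns; see \citet{CPS} and \citet{GLRS}. In particular, \citet{Pem} derives an integral formula for the curvature $f_a''(0)$. We include a short direct proof in the form we need. Let $\phi_n(\theta)=\E\cos(\theta S_n)$.

\begin{lemma}\label{lem:integral}
Let $k$ be even, $s=(k+1)a$ and $n>s$. Then
\[
 f_a^{(k)}(0)=\frac{(-1)^{k/2}\,\Gamma(n)}{\pi\,\Gamma(n-s)}
 \int_0^{\theta_*}\rho(\theta)^{n-1-s}\sin^k\theta\;\phi_n(\theta)\dd\theta.
\]
In particular,
\begin{equation}\label{eq:f0}
 f_a(0)=\frac1{\pi\Gamma(1-a)}\int_0^{\theta_*}\rho(\theta)^{-a}\cos\theta\dd\theta\geq c(1-a)\sqrt\delta.
\end{equation}
\end{lemma}
\begin{proof}
Call the integral $J_n$. By \eqref{eq:transition}, $\phi_{n+1}=\phi_n\cos\theta+(a/n)\phi_n'\sin\theta$. Insert this in $J_{n+1}$ and integrate the second term by parts. The boundary terms vanish, and \eqref{eq:ode} gives
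\[
 J_{n+1}=\int_0^{\theta_*}\rho^{n-1-s}\sin^k\theta\;\phi_n
 \Bigl(1-\frac sn\Bigr)\bigl(\rho\cos\theta-a\rho'\sin\theta\bigr)\dd\theta=\Bigl(1-\frac sn\Bigr)J_n.
\]
Hence $\Gamma(n)J_n/\Gamma(n-s)$ does not depend on $n$ and equals $\lim n^sJ_n$. Substitute $\theta=t/n^a$. Since $2a>1$, we have $\rho(t/n^a)^{n-1-s}\to1$. By Lemma~\ref{lem:decay}, the limit is
\[
 \int_0^\infty t^k\re\chi_\infty(t)\dd t=(-1)^{k/2}\pi f_a^{(k)}(0).
\]
For \eqref{eq:f0}, take $k=0$ and $n=1$, and use $\rho\leq1$, $\theta_*\asymp\sqrt\delta$ and $\Gamma(1-a)\leq1/(1-a)$.
\end{proof}

When $V_n$ is large, the position is nearly Gaussian.

\begin{lemma}\label{lem:gaussian}
Let $a\leq a_0<1$, $2\leq n\leq\infty$, $V=V_n$ and $k\in\{0,1,2\}$. With $C$ depending only on $a_0$,
\[
 \int_{I_n}|t|^k\bigl|\re\chi_n(t)-e^{-Vt^2/2}\bigr|\dd t\leq CV^{-(k+3)/2},\qquad
 \int_{I_n}|t|^k|\im\chi_n(t)|\dd t\leq CV^{-(k+2)/2}.
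\]
\end{lemma}
\begin{proof}
Since $|Z_j|\leq\sqrt j$,
\[
 Z_{j+1}=Z_j+(j+1)^{-a}(X_{j+1}-aS_j/j)+O(j^{-3/2}).
\]
The middle term is conditionally centered and is $O(j^{-1/2})$. Its conditional variance is $V_{j+1}-V_j+O(j^{-2}(1+Z_j^2))$. A Taylor expansion and \eqref{eq:moments} give
\[
 \bigl|\chi_{j+1}(t)-e^{-(V_{j+1}-V_j)t^2/2}\chi_j(t)\bigr|\leq C(1+t^4)j^{-3/2}.
\]
Iterating, for $1\leq m<n\leq\infty$,
\begin{equation}\label{eq:compare}
 \bigl|\chi_n(t)-e^{-(V_n-V_m)t^2/2}\chi_m(t)\bigr|\leq C(1+t^4)m^{-1/2}.
\end{equation}

For bounded $V$, the lemma follows from Lemma~\ref{lem:decay}. For large $V$, take $m=\lceil V^{20}\rceil$. Then $m<e^V\leq n$ and $V_m\leq C\log V\leq V/2$. By Lemma~\ref{lem:decay} with exponent $6$, the region $|t|>V$ contributes $O(V^{-3})$ to both integrals. The error in \eqref{eq:compare} also contributes $O(V^{-3})$ on $|t|\leq V$. Finally, \eqref{eq:moments} gives
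\[
 |\re\chi_m(t)-e^{-V_mt^2/2}|\leq C(t^2+t^4\log^2V),\qquad
 |\im\chi_m(t)|\leq C(|t|+|t|^3\log^2V).
\]
Multiply by $|t|^ke^{-(V-V_m)t^2/2}\leq|t|^ke^{-Vt^2/4}$ and integrate.
\end{proof}

Near $a=1$ the mass at the origin is small, and we need bounds that keep the factor $1-a$. We obtain them by reading \eqref{eq:recurrence} backward in time.

\begin{lemma}\label{lem:backward}
For $a\geq3/4$, $k\in\{0,1,2\}$, $n\geq12$ and $|x|\leq2\sqrt n$,
\[
 |u_n^{(k)}(x)|\leq C(1-a)n^{-(k+1)a}.
\]
\end{lemma}
\begin{proof}
We may assume $x\equiv n+k$. Put $s=(k+1)a$ and $Y_n=x$. Given $Y_{j+1}=y$, let
\[
 Y_j=y\mp1\quad\text{with probability}\quad\frac12\Bigl(1\pm\frac{ay}{j-s}\Bigr).
\]
Stop this chain at the first index $\tau$, counting downward, for which $|Y_\tau|=\tau-k-2$. The gap $j-k-2-|Y_j|$ is even, is initially nonnegative, and changes by $0$ or $-2$ at each step. A step is therefore taken only when $|y|\leq j-k-3$. So the probabilities lie in $[0,1]$, and the chain stops at some $\tau\geq k+3$. By \eqref{eq:recurrence},
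\[
 u_n^{(k)}(x)=\E\Biggl[u_\tau^{(k)}(Y_\tau)\prod_{j=\tau}^{n-1}\Bigl(1-\frac sj\Bigr)\Biggr].
\]
The product lies in $[0,(\tau/n)^s]$. The value $u_\tau^{(k)}(Y_\tau)$ involves only sites $|y|\leq\tau-2$, which cannot be reached at time $\tau$ without a reversed step. Its modulus is thus at most $1-p^{\tau-1}\leq\tau(1-a)$. Hence
\[
 |u_n^{(k)}(x)|\leq(1-a)n^{-s}\,\E\tau^4.
\]

It remains to bound $\E\tau^4$. Before stopping, $Y_j=\lambda_jY_{j+1}+\xi_j$, where $\lambda_j=1-a/(j-s)$ lies in $[0,1-a/j]$. The $\xi_j$ are martingale differences in decreasing $j$, with $|\xi_j|\leq2$; set them to zero after stopping. On $\{\tau=m\}$,
\[
 Y_m=x\prod_{j=m}^{n-1}\lambda_j+\sum_{i=m}^{n-1}\xi_i\prod_{j=m}^{i-1}\lambda_j,
 \qquad \prod_{j=m}^{i-1}\lambda_j\leq(m/i)^{3/4}.
\]
The first term is at most $2\sqrt m$ in modulus, and the squared weights in the sum add up to at most $3m$. Since $|Y_m|\geq m-4$ on this event, Azuma's inequality gives $\Pp(\tau=m)\leq Ce^{-cm}$.
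\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
For even $n\geq12$, put
\[
 y_n=n^aV_n^{1/2}u_n(0),\qquad z_n=n^{3a}V_n^{3/2}u_n^{(2)}(0).
\]
We first check that
\begin{equation}\label{eq:three}
 |y_n|+|z_n|\leq C(1-a),\qquad |y_n+z_n|\leq\frac{C(1-a)}{V_n},\qquad
 \max_{|x|\leq2\sqrt n}|u_n^{(1)}(x)|\leq\frac{C(1-a)}{n^{2a}V_n},
\end{equation}
the last bound holding for odd $n\geq12$ as well. For $a\geq3/4$ we have $V_n\asymp1$, and this is Lemma~\ref{lem:backward}. For $a\leq3/4$, insert Lemma~\ref{lem:gaussian} in \eqref{eq:inversion}, using $|n^{2a}\sin^2(t/n^a)-t^2|\leq t^4$ in the Gaussian term. This gives the last bound, together with
\begin{equation}\label{eq:yz}
 y_n=\sqrt{2/\pi}+O(1/V_n),\qquad z_n=-\sqrt{2/\pi}+O(1/V_n).
\end{equation}

Next, $(V_{n+2}/V_n)^{1/2}=1+n^{-2a}/V_n+O(n^{-2})$. By \eqref{eq:twostep} with $k=0$ and \eqref{eq:three},
\[
 y_{n+2}-y_n=\frac{y_n+z_n}{n^{2a}V_n}+O\Bigl(\frac{1-a}{n^2}\Bigr)
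 =O\left((1-a)\Bigl\{\frac1{n^{2a}V_n^2}+\frac1{n^2}\Bigr\}\right).
\]
By \eqref{eq:Videntities}, $\int_n^\infty t^{-2a}V_t^{-2}\dd t=\eps_n$. Summation therefore gives $y_n=y_\infty+O((1-a)\eps_n)$, where
\[
 y_\infty=2f_a(0)/\sqrt\delta=\sqrt{\pi/2}\,K_a
\]
by Lemma~\ref{lem:decay}. The assertions about $K_a$ follow from \eqref{eq:f0}, \eqref{eq:three} and \eqref{eq:yz}. In particular $y_n=y_\infty(1+O(\eps_n))$, which is the proposition for $x=0$.

For odd $n$, \eqref{eq:recurrence} gives $\Av u_n(0)=u_{n+1}(0)/(1-a/n)$, so $\Av u_n(0)$ obeys the same estimate. According to parity, $u_n(x)$ differs from $u_n(0)$ or from $\Av u_n(0)$ by at most $|x|\max_{|y|\leq|x|}|u_n^{(1)}(y)|$. By \eqref{eq:three}, this is a relative error $O(|x|n^{-a})$.

Finally, for $2\leq n<12$ the main term is of order $1-a$, while $u_n(x)\leq n(1-a)$ and $\eps_n\geq1/12$. The estimate is then immediate.
\end{proof}

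\section{The tail of the last visit}\label{sec:tail}
For $t>1$, put
\[
 w(t)=-\frac{\mathrm d}{\mathrm dt}\arcsin(t^{-\delta/2})=\frac\delta{2t\sqrt{t^\delta-1}}
 =\frac{\sqrt\delta}{2t^{1+\delta/2}\sqrt{V_t}}.
\]

\begin{proof}[Proof of \eqref{eq:tail} and \eqref{eq:local}]
Let $b\in\{b_-,b_+\}$ have the parity of $n$. Propositions~\ref{prop:escape} and \ref{prop:mass} give
\[
 u_n(b)e_n(\pm b)=K_aw(n)\bigl(1+O(\eps_n+r_F/\sqrt n)\bigr).
\]
Together with \eqref{eq:decomposition}, this is \eqref{eq:local}.

The error in \eqref{eq:local} decreases with $n$, and so does $w$. The sum of $w(m)$ over the $m\geq n$ of one parity is $\frac12\int_n^\infty w+O(w(n))$. Since $V_{2n}\leq3V_n$, we have $w(2n)\geq cw(n)$, and hence $w(n)\leq Cn^{-1}\int_n^\infty w$. Summing the contributions of $b_-$ and $b_+$ proves \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arcsine}]
With $t=x^{-1/\delta}\geq1$, we must compare $\Pp(T_0\geq t)$ with $\frac2\pi\int_t^\infty w$. Note that $w(t)\leq\sqrt\delta/(2t\sqrt{\log t})$. By \eqref{eq:local} and the monotonicity of $w$,
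\[
 \left|\Pp(T_0\geq t)-K_a\int_t^\infty w\right|
 \leq C\int_1^3w+C\sum_{m\geq2}\frac{w(m)}{\log m}\leq C\sqrt\delta.
\]
Since $K_a=2/\pi+O(\delta)$, this proves the upper bound. At $x=1$ the difference equals $\Pp(T_0=0)=2\theta_*/\pi\asymp\sqrt\delta$.
\end{proof}

\section{Expansions to every order}\label{sec:expansion}
In this section $a$, $q$ and the sites are fixed, and constants may depend on them. Call a sequence indexed by one parity class \emph{expandable} if, for every $N$, it equals a finite linear combination of the powers $n^{-(j\delta+k)/2}$, $j,k\geq0$, up to an error $O(n^{-N})$. Sums, products and shifts of expandable sequences are expandable. By the Euler--Maclaurin formula, for $s>0$,
\begin{equation}\label{eq:EM}
 \sum_{i\geq0}(n+2i)^{-1-s}=\frac{n^{-s}}{2s}+O(n^{-s-1}),
\end{equation}
and this sum has a complete expansion in the powers $n^{-s-l}$, $l=0,1,\ldots$.

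\begin{lemma}\label{lem:massexp}
For $x\in\Z$, the sequence $n^au_n(x)$, $n\equiv x$, is expandable, and
\[
 n^au_n(x)=2\sum_{0\leq j<a/\delta}\frac{(-1)^jf_a^{(2j)}(0)}{j!\,(2\delta)^j}\,n^{-j\delta}+O(n^{-a}).
\]
\end{lemma}
\begin{proof}
For $n\equiv k$, let $U_k(n)=n^{(k+1)a}u_n^{(k)}(0)$. Equation \eqref{eq:twostep} takes the form
\[
 U_k(n+2)-U_k(n)=n^{-2}\alpha_k(1/n)U_k(n)+n^{-1-\delta}\beta_k(1/n)U_{k+2}(n),
\]
where $\alpha_k,\beta_k$ are analytic near zero and $\beta_k(0)=1$. By Lemma~\ref{lem:decay}, all the $U_k$ are bounded and
\[
 U_k(n)=2f_{q,a}^{(k)}(0)-\sum_{m\geq n,\ m\equiv n}
 \bigl\{m^{-2}\alpha_k(1/m)U_k(m)+m^{-1-\delta}\beta_k(1/m)U_{k+2}(m)\bigr\}.
\]
If all the $U_k$ have expansions with error $O(n^{-J\delta})$, then this identity and \eqref{eq:EM} give expansions with error $O(n^{-(J+1)\delta})$. So every $U_k$ is expandable. The same induction, with terms of order $1/n$ discarded, gives
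\[
 U_k(n)=2\sum_{j<J}\frac{(-1)^jf_{q,a}^{(k+2j)}(0)}{j!\,(2\delta)^j}\,n^{-j\delta}+O(n^{-J\delta}+n^{-1}).
\]

Now write $u_n(x)=(\Av\pm\nabla)^{|x|}u_n(0)$, with the sign of $x$, and use $\Av^2=1+\nabla^2$. This expresses $u_n(x)$ as a fixed finite linear combination of the terms $u_n^{(k)}(0)$, for $k\equiv n$, and
\[
 \Av u_n^{(k)}(0)=\frac{u_{n+1}^{(k)}(0)}{1-(k+1)a/n},\qquad\text{for }k\equiv n+1.
\]
The term with $k=0$ has coefficient one, and the others are $O(n^{-2a})$. Since $a=(\delta+1)/2$, the lemma follows.
\end{proof}

For the escape probability, we correct the Brownian harmonic function order by order. Corrections of Brownian harmonic functions are a standard tool for killed random walks; see, for example, \citet{DW}. Here the walk cannot jump over the barrier, so no boundary layer arises.

Let $\mathcal S$ be the space of smooth functions on $[0,\infty)$ that decay, with all their derivatives, faster than every power. Put
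\[
 \DD_k\varphi=\tfrac12\bigl(\varphi''+\delta z\varphi'-k\varphi\bigr),\qquad
 W_k(z)=\int_0^\infty t^{k/\delta}e^{-(t+\sqrt\delta z)^2/2}\dd t.
\]

\begin{lemma}\label{lem:solve}
For $k\geq1$, we have $W_k\in\mathcal S$ and $\DD_kW_k=0$. For every $g\in\mathcal S$ there is $\varphi\in\mathcal S$ with $\DD_k\varphi=g$ and $\varphi(0)=0$.
\end{lemma}
See Appendix~\ref{app} for the proof.

\begin{lemma}\label{lem:escapeexp}
For $b\in\Z$, the sequence $e_n(b)$, $n\equiv b$, has a complete expansion in powers of $n^{-1/2}$, and
\[
 e_n(b)=\sqrt{\frac\delta{2\pi n}}+\frac{ab\gamma_a}n+O(n^{-3/2}).
\]
\end{lemma}
\begin{proof}
Let $x\geq b+1$, $\eta=n^{-1/2}$ and $z=(x-b)\eta\geq\eta$. The one-step drift of $n^{-k/2}\varphi((S_n-b)/\sqrt n)$ at the state $(n,x)$ is
\[
 \eta^k\Biggl\{(1+\eta^2)^{-k/2}\sum_\pm\frac{1\pm a(z\eta+b\eta^2)}2\,
 \varphi\biggl(\frac{z\pm\eta}{\sqrt{1+\eta^2}}\biggr)-\varphi(z)\Biggr\}.
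\]
For $\varphi\in\mathcal S$, every derivative in $\eta$ of the expression in braces is bounded on $0\leq\eta\leq\min\{1,z\}$. Taylor's formula therefore writes the drift, uniformly in $x$, as
\[
 \eta^{k+2}\Bigl\{\sum_{i<N}\eta^i\DD_{k,i}\varphi(z)+O(\eta^N)\Bigr\}.
\]
Here the $\DD_{k,i}$ are differential operators with polynomial coefficients, with
\[
 \DD_{k,0}=\DD_k,\qquad \DD_{k,1}\varphi=ab\varphi'.
\]
For $k=0$ a constant has zero drift, so in that case the formula also holds for a constant plus an element of $\mathcal S$.

Let $\varphi_0(z)=\sqrt{2\delta/\pi}\int_0^ze^{-\delta t^2/2}\dd t$. Then $\DD_0\varphi_0=0$ and $\varphi_0-1\in\mathcal S$. Using Lemma~\ref{lem:solve}, choose $\varphi_k\in\mathcal S$ successively so that
\[
 \DD_k\varphi_k=-\sum_{l<k}\DD_{l,k-l}\varphi_l,\qquad \varphi_k(0)=0,\qquad k\geq1.
\]
The function
\[
 H(n,x)=\sum_{k<N}n^{-k/2}\varphi_k\bigl((x-b)/\sqrt n\bigr)
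\]
is bounded, vanishes at $x=b$, and has drift $O(n^{-1-N/2})$ uniformly over $x>b$. Moreover, $H(m,S_m)\to1$ if the walk stays above $b$. Optional stopping gives
\[
 \Pp_{n,x}(S_m>b\text{ for all }m\geq n)=H(n,x)+O(n^{-N/2}).
\]
Insert this in \eqref{eq:firststep} and expand each $\varphi_k$ at zero. This proves that the expansion exists. Since $\varphi_0''(0)=0$, it begins with $\frac12\varphi_0'(0)n^{-1/2}+\frac12\varphi_1'(0)n^{-1}$.

The equation for $\varphi_1$ is $\DD_1\varphi_1=-ab\varphi_0'$. Since $\DD_1\varphi_0'=-a\varphi_0'$, we may take
\[
 \varphi_1=b\varphi_0'-b\varphi_0'(0)\,W_1/W_1(0).
\]
Evaluating two gamma integrals gives
\[
 \varphi_1'(0)=b\sqrt{\frac{2\delta}\pi}\,\sqrt{2\delta}\,
 \frac{\Gamma(1+\frac1{2\delta})}{\Gamma(\frac12+\frac1{2\delta})}=2ab\gamma_a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
By Lemmas~\ref{lem:massexp} and \ref{lem:escapeexp}, the sequence $m^{1+\delta/2}u_m(b)e_m(\pm b)$, $m\equiv b$, is expandable, and
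\begin{align*}
 u_m(b)e_m(\pm b)={}&\sqrt{\frac{2\delta}\pi}\sum_{0\leq j<a/\delta}
 \frac{(-1)^jf_a^{(2j)}(0)}{j!\,(2\delta)^j}\,m^{-1-(j+1/2)\delta}\\
 &\pm2ab\gamma_af_a(0)\,m^{-1-a}+O(m^{-1-a-\delta/2}).
\end{align*}
Take the upper sign for $b=b_+$ and the lower sign for $b=b_-$. Sum over $m\geq n$ using \eqref{eq:EM}, and add the two results as in \eqref{eq:decomposition}.
\end{proof}

The optimality of $\eps_n$ reduces to the following inequality, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:curvature}
There is an absolute $c>0$ such that $f_a''(0)+\delta f_a(0)\geq c\delta^2f_a(0)$ for all $a\in(1/2,1)$.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:sharp}]
Since $a>\delta$, \eqref{eq:expansion} gives
\[
 \Pp(T_0\geq n)=K_an^{-\delta/2}\Bigl(1-\frac{f_a''(0)}{6\delta f_a(0)}n^{-\delta}+o(n^{-\delta})\Bigr).
\]
Also $\arcsin y=y+y^3/6+O(y^5)$ and $\eps_n\sim\delta n^{-\delta}$. The limit in \eqref{eq:sharp} is therefore $\{f_a''(0)+\delta f_a(0)\}/\{6\delta^2f_a(0)\}$, and Lemma~\ref{lem:curvature} applies.
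\end{proof}

\section{Last visits to arbitrary targets}\label{sec:targets}
To prove uniformity, we let $a\leq a_0$, $q$ and $F$ depend arbitrarily on $n$. Constants in this section may depend on $a_0$. Put
\[
 s=\sqrt{n/\delta},\qquad d=n^a\sqrt{V_n},\qquad
 \widetilde S=\sqrt{n^{2a}-n}\,\LL=d\sqrt\delta\,\LL,\qquad
 \omega=\min\Bigl\{1,\frac{r_F+s}d\Bigr\}.
\]
Here $d$ is the scale of the present position, $s$ is the scale of the future fluctuations, and $\omega$ will be the order of $\Pp(T_F\geq n)$. Note that $1/d=o(\omega)$.

\begin{lemma}\label{lem:position}
We have $u_n\leq C/d$ and $\E S_n^2\leq Cd^2$. The density of $\widetilde S$ is at most $C/d$ everywhere, and at least $c/d$ on $[-cd,cd]$. Uniformly over intervals $J$,
\begin{equation}\label{eq:intervals}
 |\Pp(S_n\in J)-\Pp(\widetilde S\in J)|\leq o(1)\min\{1,|J|/d\}+C/d.
\end{equation}
\end{lemma}
\begin{proof}
Let $g$ be the density of $\widetilde S/d$. Lemma~\ref{lem:gaussian} and Fourier inversion bound $d\,u_n$, $g$ and $|g'|$ by a constant, and $g(0)\geq c$ by \eqref{eq:f0}. By \eqref{eq:moments} and Fatou's lemma, $S_n/d$ and $\widetilde S/d$ have bounded second moments. This proves everything except \eqref{eq:intervals}.

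We claim that
\[
 \int_\R\Bigl|\chi_n\bigl(t/\sqrt{V_n}\bigr)\ind_{\{|t|\leq\pi d/2\}}-\chi_\infty\bigl(t/\sqrt{V_\infty}\bigr)\Bigr|\dd t\longrightarrow0.
\]
It suffices to consider two kinds of subsequences. If $\delta\to0$, then $V_n,V_\infty\to\infty$, and Lemma~\ref{lem:gaussian} shows that both functions tend to $e^{-t^2/2}$ in $L^1$. If $\delta$ is bounded below, then $V_\infty-V_n\to0$ and the functions $\chi_\infty$ are uniformly Lipschitz. The integrand then tends to zero by \eqref{eq:compare}, and Lemma~\ref{lem:decay} provides domination.

By inversion, there is therefore $\eta\to0$ with $|u_n(x)-\Pp(|\widetilde S-x|\leq1)|\leq\eta/d$ for all $x\equiv n$. Summing over $J$ bounds the left side of \eqref{eq:intervals} by $\eta|J|/d+C/d$. For long intervals, first discard the region $|x|>\eta^{-1/2}d$, which has probability $O(\eta)$ under both laws.
\end{proof}

For $m\geq n$, put
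\[
 N_m=R_{n,m}S_m-S_n,\qquad v_m=1-R_{n,m}^{\delta/a}.
\]
Let $N(v)=N_m$ for $v_m\leq v<v_{m+1}$, and $N(1)=\lim N_m$. We write $\|\cdot\|$ for the supremum norm on $[0,1]$. The next lemma adapts \citet[Theorem 3.4]{Trinas} to the whole future and to varying $a$.

\begin{lemma}\label{lem:coupling}
There are $\eta\to0$ and a Brownian motion $B$, independent of $S_n$ and defined on an extension of the probability space, such that $\Delta=2+\|N+sB\|$ satisfies
\[
 \Pp(\Delta>\eta s\mid S_n=x)\leq\eta\quad\text{for }|x|\leq n^{(1+a_0)/2},\qquad
 \E\bigl[(\Delta+s\|B\|)^2\bigm|S_n\bigr]\leq Cs^2.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:R}, both $v_{m+1}-v_m$ and $R_{n,m+1}^2/s^2$ equal $\delta n^\delta m^{-1-\delta}(1+O(1/n))$. Under $\Pp_{n,x}$, the martingale $N/s$ thus has second moment at most $C$. Its predictable quadratic variation at time $v$ is $v+O(1/n)$, minus an increasing term whose total mean is at most
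\[
 \frac1{s^2}\sum_{m\geq n}\frac{\E_{n,x}[(x+N_m)^2]}{m^2}\leq C\Bigl(\frac{x^2}{n^2}+\frac1n\Bigr).
\]
The jumps of $N/s$ are at most $2/s$, and those of its bracket are at most $1/s^2$. The martingale functional central limit theorem \citep[Theorem 2.1(ii)]{Whitt} shows that $-N/s$ converges in law to Brownian motion on $[0,1]$, along every sequence of admissible starting points $x=o(n)$.

The limit is continuous, so Skorokhod's representation gives couplings with $\|N+sB\|/s\to0$ in probability. Since the sequence of starting points is arbitrary, they can be chosen uniformly over $|x|\leq n^{(1+a_0)/2}$. Use these couplings conditionally on $S_n=x$, and take $B$ independent of the walk for other $x$. The conditional law of $B$ is always Wiener measure, so $B$ is independent of $S_n$. The moment bound follows from Doob's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:targets}]
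Define $\Lambda_\pm$ with the Brownian motion of Lemma~\ref{lem:coupling}, and take $\widetilde S$ independent of it. Let $P_*=\Pp(\Lambda_-\leq\widetilde S\leq\Lambda_+)$.

We first show that $P_*\geq c\omega$. Either $r_F=b_+$ or $r_F=-b_-$, and the two cases are symmetric. In the first case, on the event $\{\max B\geq1,\ B_1\leq0\}$, the interval $[\Lambda_-,\Lambda_+]$ contains $[0,\max\{r_F,s\}]$. The lower bound on the density of $\widetilde S$ gives the claim. Since $\Lambda_+-\Lambda_-\leq2r_F+2s\|B\|$, \eqref{eq:intervals} also gives
\[
 \Pp(\Lambda_-\leq S_n\leq\Lambda_+)=P_*+o(\omega).
\]

Almost surely, $T_F<n$ if and only if the walk stays above $b_+$, or stays below $b_-$, from time $n$ on. The first event says that $S_n>b_+(1-v_m)^{a/\delta}-N_m$ for all $m\geq n$. The function $b_+(1-v)^{a/\delta}$ is monotone and $N$ has jumps at most $2$. Hence
\[
 \Bigl|\sup_{m\geq n}\{b_+(1-v_m)^{a/\delta}-N_m\}-\Lambda_+\Bigr|\leq\Delta,
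\]
whatever the size of $b_+$. The analogous bound holds for $\Lambda_-$. So the events $\{T_F\geq n\}$ and $\{\Lambda_-\leq S_n\leq\Lambda_+\}$ differ only when $S_n$ is within $\Delta$ of $\Lambda_+$ or $\Lambda_-$. By symmetry, it remains to prove
\begin{equation}\label{eq:boundary}
 \Pp(|S_n-\Lambda_+|\leq\Delta)=o(\omega).
\end{equation}

By \eqref{eq:moments}, the event $|S_n|>n^{(1+a_0)/2}$ has probability $o(1/d)$. Put $b=\max\{b_+,0\}$, so that $|\Lambda_+-b|\leq s\|B\|$. For the remaining $x$, Lemma~\ref{lem:coupling} and Chebyshev's inequality give
\[
 \Pp\bigl(|S_n-\Lambda_+|\leq\Delta,\ \Delta>\eta s\bigm|S_n=x\bigr)\leq\min\Bigl\{\eta,\frac{Cs^2}{(x-b)^2}\Bigr\}.
\]
Summing against $u_n(x)\leq C/d$ gives at most $C\sqrt\eta\min\{1,s/d\}=o(\omega)$.

We are left with $\Pp(|S_n-\Lambda_+|\leq\eta s)$. By independence, it is at most $C(\eta s+1)/d$, which is $o(\omega)$ if $s/d\leq\eta^{-1/2}$. Along a subsequence on which $s/d>\eta^{-1/2}$, we have $\omega=1$ and $S_n/s\to0$ in probability. It then suffices to show that $\Pp(|\Lambda_+|\leq\zeta s)\to0$ as $\zeta\downarrow0$, uniformly in all parameters.

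Write $\Lambda_+/s=\max(G+B)$ with $G(v)=(b_+/s)(1-v)^{a/\delta}$. The function $G$ is either nonnegative or increasing, so there are two cases. If $G\geq-\zeta^{1/4}$ on $[\zeta,1]$, then
\[
 \Pp(\Lambda_+\leq\zeta s)\leq\Pp\Bigl(\max_{[\zeta,1]}B\leq2\zeta^{1/4}\Bigr)\longrightarrow0.
\]
Otherwise $G\leq-\zeta^{1/4}$ on $[0,\zeta]$. The maximum of $G+B$ over $[0,\zeta]$ is then below $-\zeta$ with probability tending to one. The maximum over $[\zeta,1]$ equals $B_\zeta$ plus an independent variable, so it lies in $[-\zeta,\zeta]$ with probability at most $\sqrt\zeta$. This proves \eqref{eq:boundary}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Sufficiency follows from \eqref{eq:tail}. If $r_{F_n}/\sqrt n\to\infty$ along a subsequence, then $P_*\geq c\omega$ gives $n^{\delta/2}\Pp(T_{F_n}\geq n)\to\infty$ along it.

It remains to exclude subsequences on which $b_\pm/\sqrt n\to\beta_\pm$, with $\beta_\pm$ finite and not both zero. On such a subsequence, \eqref{eq:targets} and dominated convergence give
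\[
 n^{\delta/2}\Pp(T_{F_n}\geq n)\longrightarrow f_a(0)\{\Psi(\beta_+)+\Psi(-\beta_-)\},
\]
where
\[
 \Psi(\beta)=\E\max_{0\leq v\leq1}\bigl\{\beta(1-v)^{a/\delta}+B_v/\sqrt\delta\bigr\}.
\]
The function $\Psi$ is nondecreasing, and $2\Psi(0)=\kappa_a$. Choose a nonzero $\beta\in\{\beta_-,\beta_+\}$. The sum in braces is at least $\Psi(\beta)+\Psi(-\beta)$. Evaluating the two maxima at a maximizer of $B$ shows that their sum is at least $2\max B/\sqrt\delta$. The inequality is strict on the event $\{B_1>0,\ \max B<\sqrt\delta|\beta|/2\}$, where one maximum is at least $|\beta|$ and the other is positive. This event has positive probability, so the limit exceeds $K_a$.
\end{proof}

\section{Further questions}
Theorem~\ref{thm:targets} gives no rate of convergence, and its hypothesis $a\leq a_0<1$ cannot be dropped. Indeed, for $F=\{0\}$, fixed $n$ and $a\uparrow1$, the left side of \eqref{eq:targets} is $O(1-a)$, while the right side stays bounded below. Theorem~\ref{thm:main} covers this end of the range for $r_F=o(\sqrt n)$, but we have not treated larger targets there. Of the other problems raised by \citet{Trinas}, this paper does not address the tail of the total number of visits, targets that move during the trajectory, or other memory rules.

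\appendix
\section{Auxiliary estimates}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
Write $W=W_k$. Integration by parts gives $\DD_kW=0$ on $\R$, and also
\[
 W'(z)=-\frac k{\sqrt\delta}\int_0^\infty t^{k/\delta-1}e^{-(t+\sqrt\delta z)^2/2}\dd t.
\]
For $z\geq0$, it follows that $W(z)$ and $W'(z)$ are $O(e^{-\delta z^2/2})$, while $W(-z)$ and $W'(-z)$ grow at most polynomially. The functions $W(z)$ and $W(-z)$ both solve the homogeneous equation, with Wronskian $-2W(0)W'(0)e^{-\delta z^2/2}$. Variation of constants gives the following solution of $\DD_k\varphi=g$:
\[
 \varphi(z)=\frac1{W(0)W'(0)}\left\{W(z)\int_0^zW(-t)g(t)e^{\delta t^2/2}\dd t
 +W(-z)\int_z^\infty W(t)g(t)e^{\delta t^2/2}\dd t\right\}.
\]
Splitting the first integral at $z/2$ shows that $\varphi$ and $\varphi'$ decay faster than every power. The differential equation extends this to all derivatives, for both $\varphi$ and $W$. Subtract a multiple of $W$ to make $\varphi(0)=0$.
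\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:curvature}]
Regard $\rho$ as a function of $y=\sin\theta$. Put $y_*=\sin\theta_*$ and $\mu=(1+a)^2$. The recursion for $\phi_n$ gives $\phi_3=(1-\mu y^2)\cos\theta$. By Lemma~\ref{lem:integral},
\begin{align*}
 Q_0&:=\pi\delta f_a(0)=\frac\delta{\Gamma(1-a)}\int_0^{y_*}\rho^{-a}\dd y,\\
 Q_2&:=-\pi f_a''(0)=\frac2{\Gamma(3-3a)}\int_0^{y_*}\rho^{2-3a}y^2(1-\mu y^2)\dd y.
\end{align*}
We must show that $Q_2\leq(1-c\delta)Q_0$.

Let $t=1-\rho$. For $k\geq2$ we have $2k\rho_k\leq3/(2+4\delta)$. Hence
\begin{equation}\label{eq:tbounds}
 \frac{y^2}{2\delta}\leq t\leq\frac{y^2}{2\delta}+\frac{3y^4}{8(1+2\delta)(1-y^2)}.
\end{equation}
If $\delta<1/2$ and $y\leq y_*$, then $y^2\leq2\delta t\leq2\delta$, and so
\[
 \frac{\mathrm dt}{\mathrm dy}\leq\frac y\delta\Bigl(1+\frac{3\delta}{2+4\delta}\,\frac{y^2}{1-y^2}\Bigr)
 \leq\sqrt{\frac{2t}\delta}\;\frac{1-\delta^2}{1-4\delta^2}.
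\]
Changing variables to $t$ and evaluating a beta integral gives
\begin{equation}\label{eq:Q0}
 Q_0\geq Q_*\,\frac{1-4\delta^2}{1-\delta^2},\qquad
 Q_*=\frac{\sqrt{\pi/2}\;\delta^{3/2}}{\Gamma(1-\delta/2)}.
\end{equation}
We distinguish three ranges.

Suppose first that $\delta\leq0.19$. Then $2-3a>0$ and $2\delta\mu<1$. We may therefore replace $\rho$ by $1-y^2/(2\delta)$ and extend the integral to $\sqrt{2\delta}$, which yields
\[
 Q_2\leq Q_*\,\frac{2\Gamma(1-\delta/2)}{\Gamma(3-3\delta/2)}\Bigl(1-\frac{\delta(3+\delta)^2}{4-2\delta}\Bigr).
\]
The digamma function $\psi$ is increasing, with $\psi(3)<0.93$ and $\psi(0.9)>-0.76$. So the logarithm of the gamma factor is at most $1.8\delta$. The logarithm of the last factor is at most $-2.25\delta-2.6\delta^2$, and $\log\{(1-\delta^2)/(1-4\delta^2)\}\leq3.6\delta^2$. By \eqref{eq:Q0},
\[
 Q_2\leq e^{-0.45\delta+\delta^2}Q_0\leq e^{-\delta/4}Q_0.
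\]

Suppose next that $0.19\leq\delta\leq0.4$. The function $\delta^{3/2}(1-4\delta^2)$ is log-concave and exceeds $0.0708$ at both endpoints. Since $1/(1-\delta^2)>1.037$ and $\Gamma(1-\delta/2)\leq\Gamma(0.8)<1.165$, \eqref{eq:Q0} gives $Q_0>0.078$. The positive part of $y^2(1-\mu y^2)$ has integral $\frac2{15}(1+a)^{-3}$ over $y\geq0$. If $a\leq2/3$, then $\rho^{2-3a}\leq1$ and $\Gamma(3-3a)>0.885$, so
\[
 Q_2\leq\frac4{15\cdot0.885\cdot1.595^3}<0.075.
\]
If $2/3\leq a\leq0.7$, then $\Gamma(3-3a)\geq1$, and \eqref{eq:tbounds} gives $\rho\geq0.4$ for $y^2\leq1/\mu\leq0.36$. Thus $Q_2\leq\frac4{15}\,(0.6)^3\,(0.4)^{-0.1}<0.075$.

Suppose finally that $\delta\geq0.4$. By \eqref{eq:tbounds}, $y_*^2>0.58>5/(3\mu)$. The function $\rho^{2-3a}$ is now increasing, and $1-\mu y^2$ changes sign only at $y=\mu^{-1/2}$. Therefore
\[
 \int_0^{y_*}\rho^{2-3a}y^2(1-\mu y^2)\dd y
 \leq\rho(\mu^{-1/2})^{2-3a}\,y_*^3\Bigl(\frac13-\frac{\mu y_*^2}5\Bigr)<0.
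\]
So $Q_2<0$ in this range, in agreement with \citet[Theorem 1.2]{Pem}.
\end{proof}

\end{document}
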